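\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfH}{{\sf H}}
\newcommand{\sfD}{{\sf D}}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\Leb}{\mathscr L^1}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Tan}{Tan}
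\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\dive}{div}

\title{Riemannian Ricci curvature bounds\\ and Hilbertian tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we prove that a $CD(K,\infty)$ space is $RCD(K,\infty)$ if and only if, once a negligible family of pointed geodesics is discarded, its geodesic tangent cone at almost every point is a Hilbert space. Equivalently, almost all crossing geodesics form Alexandrov angles, and adjacent angles add up to $\pi$. This adds conditions on the infinitesimal behaviour of the distance to the equivalence theorem of Ambrosio, Gigli and Savar\'e, and answers their question on tangent spaces in infinite dimension. No dimension bound, doubling property or local compactness is assumed. The negligible family cannot be dispensed with: we construct an $RCD(K,\infty)$ space in which, at almost every point, neither the cone of all geodesics nor a suitable blow-up is Hilbertian. The main tool is a dimension-free gradient estimate for the linearized viscous Hamilton--Jacobi equation.
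\end{abstract}

\tableofcontents

\section{Introduction}

The condition $CD(K,\infty)$ of Lott--Villani \cite{LV} and Sturm \cite{St} expresses a lower Ricci bound on a metric measure space $(X,\sfd,\mm)$ through the $K$-convexity of the entropy in the Wasserstein space. It does not distinguish Riemannian from Finsler geometries. To make this distinction, Ambrosio, Gigli and Savar\'e introduced the class $RCD(K,\infty)$. Their main theorem \cite[Theorem~5.1]{AGS}, in the form later obtained by Ambrosio, Gigli, Mondino and Rajala \cite{AGMR}, says that this class can be defined by any of the following properties:
\begin{itemize}
\item[(i)] $CD(K,\infty)$ holds and the gradient flow of the entropy is additive;
\item[(ii)] $CD(K,\infty)$ holds and Cheeger's energy is quadratic;
\item[(iii)] $X$ is a length space and the entropy generates an ${\rm EVI}_K$ gradient flow.
\end{itemize}
Further descriptions have been found since then, by means of Bochner's inequality, gradient estimates and Wasserstein contraction \cite{AGS15,Sa}, and of Wasserstein barycenters \cite{HL}. In all of them the Riemannian character of $X$ is read in a space of functions or of measures.

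One would like to read it in $X$ itself. The introduction of \cite{AGS} raises the question whether $RCD(K,\infty)$ spaces have a Hilbertian tangent space at $\mm$-a.e.\ point, and singles out the infinite-dimensional case as the difficult one. Under an upper bound on the dimension the question is well understood. Blow-ups are Euclidean almost everywhere, by Gigli--Mondino--Rajala \cite{GMR} and Mondino--Naber \cite{MN}, and Gigli--Pasqualetto \cite{GP} identified them with the fibers of the tangent module of \cite{Gi}. Closest to our results is the cosine formula of Han--Mondino \cite{HM}, proved earlier for Ricci limits by Honda \cite{Ho}, for the geodesics joining almost every point to two given ones. These theorems rest on Gromov--Hausdorff compactness and on the splitting theorem. In infinite dimension the tangent module still has Hilbert fibers $T_x$, but to our knowledge it was not known whether their norm computes the distance between nearby points.

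We prove that it does. In an $RCD(K,\infty)$ space, almost every Lipschitz curve $\gamma$ has at almost every time $\tau$ a velocity $\gamma'_\tau\in T_{\gamma_\tau}$, and after discarding one negligible set of pairs $(\gamma,\tau)$ we have
\begin{equation}\label{eq:intro}
\lim_{s\downarrow0}\frac{\sfd(\gamma_{\tau+as},\eta_{\sigma+bs})}{s}=|a\gamma'_\tau-b\eta'_\sigma|
\qquad\text{whenever }\gamma_\tau=\eta_\sigma,\quad a,\,b\in\R .
\end{equation}
Negligibility is understood in the sense of test plans, as in \cite{AGS}. From this we deduce (Theorem~\ref{thm:main}) that (i)--(iii) are equivalent to each of the following conditions, in which a negligible set of pointed geodesics is again discarded:
\begin{itemize}
\item[(iv)] $CD(K,\infty)$ holds and the geodesic tangent cone at $\mm$-a.e.\ point is a Hilbert space;
\item[(v)] $CD(K,\infty)$ holds, crossing geodesics form Alexandrov angles, and adjacent angles add up to $\pi$;
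\item[(vi)] $CD(K,\infty)$ holds and crossing geodesics satisfy an infinitesimal parallelogram inequality.
\end{itemize}
The hard part is to pass from (ii) to these conditions. Here curvature is essential: the Heisenberg group has a quadratic Cheeger energy, while its horizontal lines violate the parallelogram inequality (see also \cite{LPR}). The opposite direction is in the spirit of \cite{DGPS,NZPS}, where quadraticity is derived from the geometry of tangent cones in other classes of spaces.

The strongest readings of the question in \cite{AGS} would involve the cone of \emph{all} geodesics, or all blow-ups. We show that for both the answer is negative: there is an $RCD(K,\infty)$ space in which they fail to be Hilbertian at almost every point (Theorem~\ref{thm:example}). This should be compared with the finite-dimensional example of Colding--Naber \cite{CN}, where angles fail to exist at one point.

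The difficulty in \eqref{eq:intro} is the inequality $\le$. Sobolev calculus controls $\psi(\gamma_{\tau+as})-\psi(\eta_{\sigma+bs})$ for each fixed $1$-Lipschitz function $\psi$, whereas the distance is a supremum over all such $\psi$, and no compactness is available to exchange limit and supremum. We obtain an estimate uniform in $\psi$ by transporting $\psi$ along the characteristics of a Hamilton--Jacobi equation. Formally, the stretching of $\nabla\psi$ is governed by the Hessian of the solution $\varphi$, and by Bochner's inequality the square of this Hessian forces $\Delta\varphi$ to increase. The two effects balance in the quotient $|\nabla\psi|^2/(c+\Delta\varphi)$, which turns out to be a subsolution of a linear conservation law not involving $\psi$. A maximum of subsolutions is a subsolution, and this gives the required uniformity.

Here is the plan of the paper. Section~\ref{sec:prel} collects the known results that we use and defines tangent cones. Section~\ref{sec:geo} shows that $CD(K,\infty)$ spaces have sufficiently many geodesics. Section~\ref{sec:key} contains the estimate just described and the proof of \eqref{eq:intro}. The equivalences are proved in Section~\ref{sec:main} and the example is built in Section~\ref{sec:example}.

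\section{Preliminaries}\label{sec:prel}

\subsection{Test plans and Sobolev functions}

Throughout, $(X,\sfd)$ is complete and separable, and $\mm$ is a Borel measure with full support such that $\int e^{-c\,\sfd^2(x,x_0)}\dd\mm<\infty$ for some $c>0$ and $x_0\in X$. For locally finite measures this growth condition follows from $CD(K,\infty)$ \cite[Theorem~4.24]{St}. Integrals with no measure indicated are taken with respect to $\mm$. We write $\Geo(X)$ for the constant speed minimizing geodesics $[0,1]\to X$, $|\dot\gamma|$ for the metric speed, and $\lip_au(x):=\lim_{r\downarrow0}\Lip(u|_{B_r(x)})$.

A \emph{test plan} is a probability measure $\ppi$ on ${\rm AC}^2([0,1];X)$ such that the law of $\gamma_t$ is at most $C\mm$, for some $C$ and all $t$. It is \emph{geodesic} if it is concentrated on $\Geo(X)$. If $f\in W^{1,2}=W^{1,2}(X,\sfd,\mm)$, then $f\circ\gamma$ is Sobolev for $\ppi$-a.e.\ $\gamma$, and the minimal weak upper gradient $|\nabla f|$ is the least function $G$ such that $|(f\circ\gamma)'(t)|\le G(\gamma_t)|\dot\gamma_t|$ holds $\ppi\otimes\Leb$-a.e., for every test plan $\ppi$. Cheeger's energy is $\Ch(f)=\frac12\int|\nabla f|^2$. By \cite{AGS13}, for each $f\in W^{1,2}$ there are Lipschitz functions $f_n$ with
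\begin{equation}\label{eq:density}
f_n\to f,\qquad \lip_af_n\to|\nabla f|\qquad\text{in }L^2 .
\end{equation}

\subsection{Calculus in $RCD(K,\infty)$ spaces}\label{sub:calc}

Let $X$ be $RCD(K,\infty)$ and put $\kappa:=\max\{-K,0\}$. The space $W^{1,2}$ is a separable Hilbert space. The heat semigroup $\sfH_t$ is self-adjoint, Markovian, mass preserving, and strongly continuous in $L^1$, $L^2$ and $W^{1,2}$. By \cite{Sa},
\begin{equation}\label{eq:BE}
|\nabla\sfH_tf|\le e^{\kappa t}\,\sfH_t|\nabla f|\qquad\forall f\in W^{1,2}.
\end{equation}
A function with $|\nabla f|\le L$ has an $L$-Lipschitz version, which we always choose. For such $f$ and $t>0$, the function $\sfH_t|\nabla f|^2$ has a continuous version, and
\begin{equation}\label{eq:pointwise}
\lip_a\sfH_tf\le e^{\kappa t}\big(\sfH_t|\nabla f|^2\big)^{1/2}\qquad\text{everywhere.}
\end{equation}
Indeed, the right hand side is a continuous upper gradient of $\sfH_tf$ and $X$ is a length space \cite[Section~6.1]{AGS}, \cite{AGMR}.

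We use the class
\[
\Test:=\big\{f\in D(\Delta)\cap L^\infty:\ |\nabla f|\in L^\infty,\ \Delta f\in W^{1,2}\cap L^\infty\big\}.
\]
The following facts are proved in \cite{Sa} and \cite[Sections~3.2, 3.3]{Gi}. The space $\Test$ is dense in $W^{1,2}$, and it is stable under $\sfH_t$ and under composition with smooth functions of several variables vanishing at the origin. It contains $\int\vartheta(r)\sfH_rg\dd r$ for $g\in L^2\cap L^\infty$ and $\vartheta\in C_c^\infty(0,\infty)$. If $f,g\in\Test$, then $\nabla f\cdot\nabla g\in W^{1,2}$, the Hilbert--Schmidt norm $|\Hess f|$ belongs to $L^2$, and
\begin{equation}\label{eq:hess}
2\Hess f(\nabla g,\nabla g)=2\nabla g\cdot\nabla(\nabla f\cdot\nabla g)-\nabla f\cdot\nabla|\nabla g|^2,
\qquad\big|\nabla|\nabla f|^2\big|\le2|\Hess f|\,|\nabla f| .
\end{equation}
For nonnegative $\chi\in W^{1,2}\cap L^\infty$ the improved Bochner inequality holds:
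\begin{equation}\label{eq:bochner}
-\frac12\int\nabla\chi\cdot\nabla|\nabla f|^2-\int\chi\,\nabla f\cdot\nabla\Delta f\ \ge\ \int\chi\big(|\Hess f|^2-\kappa|\nabla f|^2\big).
\end{equation}
Finally, by Ambrosio--Trevisan \cite{AT}, the gradient of $f\in\Test$ has a regular Lagrangian flow. This is a Borel map $F^f:X\to C([0,1];X)$ such that $F^f_0(x)=x$, $(F^f_r)_\sharp\mm\le C\mm$ and, for each $g\in\Test$ and $\mm$-a.e.\ $x$,
\begin{equation}\label{eq:flow}
g(F^f_s(x))=g(x)+\int_0^s(\nabla g\cdot\nabla f)(F^f_r(x))\dd r\qquad\forall s\in[0,1].
\end{equation}

\subsection{Fibers of the tangent module and velocities}\label{sub:fibers}

Still assuming $RCD(K,\infty)$, we fix a countable $\Q$-vector space $\cD\subset\bigcup_{s>0}\sfH_s(\Test)$ which is dense in $W^{1,2}$ and contains $1$-Lipschitz functions $\psi^1,\psi^2,\dots$ with
\begin{equation}\label{eq:sup}
\sfd(x,y)=\sup_j\big(\psi^j(x)-\psi^j(y)\big)\qquad\forall x,y\in X .
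\end{equation}
To obtain the $\psi^j$, let $g$ run through the functions $(k-\sfd(\cdot,x_i))^+$, with $k\in\mathbb N$ and $(x_i)$ dense, and take $e^{-2\kappa/n}\int\vartheta(r)\sfH_{r/n}g\dd r$, where $\vartheta\in C^\infty_c(1,2)$ is a probability density. These functions are $1$-Lipschitz and converge to $g$ in $L^2$, hence pointwise, as $n\to\infty$.

If $f=\sfH_sg\in\cD$, we apply \eqref{eq:pointwise} to $\sfH_\eps(\sfH_{s-\eps}g)$ and let $\eps\downarrow0$, getting $\lip_af\le|\nabla f|$ $\mm$-a.e. So, having chosen Borel representatives, we find a Borel set $X_0$ of full measure such that for $x\in X_0$ the form $(f,g)\mapsto(\nabla f\cdot\nabla g)(x)$ is symmetric and $\Q$-bilinear on $\cD$, and
\begin{equation}\label{eq:lipa}
(\nabla f\cdot\nabla f)(x)=\lip_a^2f(x)\qquad\forall f\in\cD .
\end{equation}
We let $T_x$ be the Hilbert space obtained from this form by quotient and completion, and $\nabla f(x)\in T_x$ the class of $f$. By density, $\nabla f(x)\in T_x$ is defined for $\mm$-a.e.\ $x$ for any $f\in W^{1,2}$. The spaces $T_x$ are the fibers of the tangent module of \cite{Gi}.

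A Lipschitz curve $\gamma$ \emph{has a velocity} at $\tau$ if $\gamma_\tau\in X_0$ and $f\circ\gamma$ is differentiable at $\tau$ for all $f\in\cD$. By \eqref{eq:lipa} and Riesz's theorem there is then a unique $\gamma'_\tau\in T_{\gamma_\tau}$ with
\[
(f\circ\gamma)'(\tau)=\nabla f(\gamma_\tau)\cdot\gamma'_\tau\qquad\forall f\in\cD,
\]
and $|\gamma'_\tau|\le\Lip(\gamma)$. If $\ppi$ is a test plan concentrated on Lipschitz curves, the velocity exists $\ppi\otimes\Leb$-a.e. By \eqref{eq:flow} and \eqref{eq:sup}, for $\mm$-a.e.\ $x$ the curve $F^f(x)$ is $\Lip(f)$-Lipschitz and has velocity $\nabla f$ at almost every time.

\subsection{Geodesic tangent cones and angles}

The next notions make sense in any metric measure space.

\begin{definition}[Full sets and tangent cones]
A Borel set $\cG\subset\Geo(X)\times(0,1)$ is \emph{full} if $(\ppi\otimes\Leb)(\cG)=1$ for every geodesic test plan $\ppi$. Given $x\in X$, consider the constant curve at $x$ and the germs of curves
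\[
\xi_s=\gamma_{\tau+as},\qquad(\gamma,\tau)\in\cG,\quad\gamma_\tau=x,\quad a\in\R,
\]
with the pseudodistance $\delta(\xi,\tilde\xi):=\limsup_{s\downarrow0}\sfd(\xi_s,\tilde\xi_s)/s$. The \emph{tangent cone} $\Tan_x(\cG)$ is the completion of the associated metric space.
\end{definition}

We say that $(\gamma,\tau)$ and $(\eta,\sigma)$ \emph{cross} if $\gamma,\eta$ are nonconstant and $\gamma_\tau=\eta_\sigma$. In this case let $\hat\gamma,\hat\eta$ be their unit speed parameterizations with origin at the crossing point. The two adjacent \emph{Alexandrov angles} $\angle^+,\angle^-\in[0,\pi]$ are defined by
\begin{equation}\label{eq:angle}
\cos\angle^\pm:=\lim_{s,t\downarrow0}\frac{s^2+t^2-\sfd^2(\hat\gamma_s,\hat\eta_{\pm t})}{2st},
\end{equation}
provided the limits exist as $s$ and $t$ tend to $0$ independently.

\section{Geodesic test plans in $CD(K,\infty)$ spaces}\label{sec:geo}

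We need the following theorem of Rajala \cite[Theorem~1.3]{Ra}. In a $CD(K,\infty)$ space, two probability measures $\mu_0,\mu_1\le M\mm$, both supported in a set of diameter $D$, are joined by a $W_2$-geodesic with $\mu_t\le e^{\kappa D^2/12}M\mm$ for all $t$, where $\kappa=\max\{-K,0\}$. (The ambient space in \cite{Ra} is geodesic, which one can arrange by embedding $X$ in a separable Banach space.) Such a $W_2$-geodesic is induced by a geodesic test plan.

The next lemma follows by the polygonal approximation of Lisini \cite{Li}. See \cite{NPS} for the use of the same method for $BV$ functions.

\begin{lemma}[Almost steepest geodesics]\label{le:steep}
Let $X$ be $CD(K,\infty)$, $f\in W^{1,2}$, $\eps\in(0,1)$, and let $A\subset\{|\nabla f|>0\}$ be a Borel set with $\mm(A)>0$. Then there is a geodesic test plan $\ppi$ such that $\ppi\otimes\Leb$ gives positive mass to
\[
\big\{(\gamma,\tau):\ \gamma_\tau\in A,\ \ (f\circ\gamma)'(\tau)>(1-\eps)|\nabla f|(\gamma_\tau)|\dot\gamma|\big\}.
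\]
\end{lemma}

\begin{proof}
If not, $G:=(1-\eps\mathbf 1_A)|\nabla f|$ satisfies $(f\circ\gamma)'\le G(\gamma)|\dot\gamma|$ a.e.\ for all geodesic test plans. Let $\ppi$ be any test plan with finite action, concentrated on curves contained in a fixed ball, and let $\mu_t$ be the law of $\gamma_t$. Joining each $\mu_{i/n}$ to $\mu_{(i+1)/n}$ by Rajala's theorem, we obtain a curve $(\mu^n_t)_{t\in[0,1]}$. By Young's inequality, for every $\lambda>0$,
\[
\int f\dd(\mu_1-\mu_0)\le\frac\lambda2\int_0^1\!\!\int G^2\dd\mu^n_t\dd t+\frac n{2\lambda}\sum_{i=0}^{n-1}W_2^2(\mu_{i/n},\mu_{(i+1)/n}).
\]
The densities of $\mu^n_t$ are uniformly bounded and $W_2(\mu^n_t,\mu_t)\to0$, so they converge weakly$^*$ in $L^\infty$. Since $G^2\in L^1$, we get
\[
\int\!\!\int_0^1(f\circ\gamma)'\dd t\dd\ppi\le\int\!\!\int_0^1\Big(\frac\lambda2G^2(\gamma_t)+\frac1{2\lambda}|\dot\gamma_t|^2\Big)\dd t\dd\ppi .
\]
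The same applies to the restrictions of $\ppi$ to Borel sets of curves and to subintervals of $[0,1]$. Hence the inequality between the integrands holds a.e., simultaneously for all rational $\lambda>0$. Optimizing in $\lambda$ and reversing time gives $|(f\circ\gamma)'|\le G(\gamma)|\dot\gamma|$ a.e. Every test plan is a countable convex combination of plans of this kind. Thus $G$ is a weak upper gradient of $f$, against the minimality of $|\nabla f|$.
\end{proof}

\section{Key estimates}\label{sec:key}

In this section $X$ is an $RCD(K,\infty)$ space.

\subsection{Gradients along the viscous Hamilton--Jacobi flow}

Fix $f\in\Test$ and $\nu\in(0,1]$. For $s\in[0,1]$ and $\psi^j$ as in \eqref{eq:sup}, set
\begin{equation}\label{eq:def}
h_s:=\sfH_{\nu s}\big(e^{f/2\nu}\big),\qquad\varphi_s:=2\nu\log h_s,\qquad\psi^j_s:=\frac{\sfH_{\nu s}(h_0\psi^j)}{h_s}.
\end{equation}
The function $h_s$ is bounded away from $0$, and $h_s-1$, $\varphi_s$, $\psi^j_s$ belong to $\Test$. The curves $s\mapsto\varphi_s,\psi^j_s$ are $C^1$ in $W^{1,2}$, start from $f$ and $\psi^j$, and satisfy
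\begin{equation}\label{eq:HJ}
\partial_s\varphi=\nu\Delta\varphi+\tfrac12|\nabla\varphi|^2,\qquad
\partial_s\psi^j=\nu\Delta\psi^j+\nabla\varphi\cdot\nabla\psi^j .
\end{equation}
Put $L:=e^\kappa\Lip(f)$ and $\Lambda:=1+\|\Delta f\|_\infty$. We have $2\nu|\nabla h_0|\le\Lip(f)h_0$ and $2\nu^2|\Delta h_0|\le(\Lambda+L^2)h_0$. So \eqref{eq:BE} and the positivity of $\sfH_t$ give
\begin{equation}\label{eq:basic}
|\nabla\varphi_s|\le L,\qquad|\varphi_s-f|\le(\Lambda+L^2)s,\qquad\|\psi^j_s\|_\infty\le\|\psi^j\|_\infty .
\end{equation}
The first equation in \eqref{eq:HJ} was studied on $RCD(K,\infty)$ spaces by Gigli--Tamanini--Trevisan \cite{GTT}, where bounds on $|\nabla\varphi|$ and one-sided bounds on $\Delta\varphi$, uniform in $\nu$, are obtained. The new point is the following estimate for the second equation.

\begin{theorem}[Uniform gradient estimate]\label{thm:grad}
For every $f\in\Test$ and every ball $B\subset X$ there is a constant $C$ with the following property. For all $\nu,t\in(0,1]$ and $N\in\mathbb N$, the function $E_s:=\max_{j\le N}(|\nabla\psi^j_s|-1)^+$ satisfies
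\begin{equation}\label{eq:grad}
\int_B\sfH_{\nu(t-s)}\big(E_s+|\nabla(\varphi_s-f)|\big)\le C\sqrt t\qquad\forall s\in[0,t].
\end{equation}
\end{theorem}

Before the proof we fix the meaning of differential inequalities for the operator
\[
\sfD:=\partial_s-\nabla\varphi\cdot\nabla-\nu\Delta .
\]
Call $(w_s)_{s\in[0,1]}$ \emph{regular} if it is uniformly bounded and $w_s=k(s)+u_s$, where $k$ is a real $C^1$ function, $u_s\in W^{1,2}$ for all $s$, and $u\in C([0,1];L^2)\cap C^1((0,1];L^2)$. Smooth functions of regular families are regular. If $g,\tilde g\in\Test$, the families $\sfH_{\nu s}g$, $\Delta\sfH_{\nu s}g$ and $\nabla\sfH_{\nu s}g\cdot\nabla\sfH_{\nu s}\tilde g$ are regular by Section~\ref{sub:calc}. Expanding \eqref{eq:def} by the chain rule, we see that $\Delta\varphi_s$ and $|\nabla\psi^j_s|^2$ are regular too.

For regular $w$ and $g_s\in L^1+L^\infty$ we write $\sfD w\le g$ if
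\[
\int\chi\,(\partial_sw-\nabla\varphi\cdot\nabla w)+\nu\int\nabla\chi\cdot\nabla w\le\int\chi g
\]
for all $s>0$ and all nonnegative $\chi\in W^{1,2}\cap L^1\cap L^\infty$. Suppose that $\sfD w^i\le g^i$ for $i=1,\dots,n$, and that $\Phi$ is smooth with $\partial_i\Phi\ge0$ on the range of $w=(w^1,\dots,w^n)$. Testing the $i$-th inequality with $\chi\,\partial_i\Phi(w)$ and adding, we get
\begin{equation}\label{eq:chain}
\sfD\,\Phi(w)\le\sum_i\partial_i\Phi(w)\,g^i-\nu\sum_{i,k}\partial_{ik}\Phi(w)\,\nabla w^i\cdot\nabla w^k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
The constants $C$ below do not depend on $\nu,t,N$. Set
\[
c:=t^{-1/2},\qquad q_s:=c+\Lambda+\kappa L^2s+\Delta\varphi_s .
\]

\emph{Step 1: a supersolution.} By \eqref{eq:HJ},
\[
\int\chi\,\partial_s\Delta\varphi+\nu\int\nabla\chi\cdot\nabla\Delta\varphi=-\frac12\int\nabla\chi\cdot\nabla|\nabla\varphi|^2 .
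\]
Hence \eqref{eq:bochner} and \eqref{eq:basic} yield
\begin{equation}\label{eq:q}
\sfD(-q)\le-|\Hess\varphi|^2 .
\end{equation}
The function $\chi_s:=(c-q_s)^+$ vanishes for $s=0$. It is an admissible test function, being integrable because $\chi_s\le(\Delta\varphi_s)^2$. Using it in \eqref{eq:q} we find
\[
\frac12\frac{\rm d}{{\rm d}s}\int\chi_s^2\le L\int\chi_s|\nabla\chi_s|-\nu\int|\nabla\chi_s|^2\le\frac{L^2}{4\nu}\int\chi_s^2 .
\]
Therefore $q\ge c$.

\emph{Step 2: a subsolution.} Write $\psi=\psi^j$ and $a=|\nabla\psi|^2$. Since $\partial_sa=2\nabla\psi\cdot\nabla(\nu\Delta\psi+\nabla\varphi\cdot\nabla\psi)$, formulas \eqref{eq:hess} and \eqref{eq:bochner} give
\[
\sfD a\le2|\Hess\varphi|\,a-2\nu|\Hess\psi|^2+2\kappa a .
\]
We combine this with \eqref{eq:q} by applying \eqref{eq:chain} to $Z^j:=a/q$, which is nondecreasing in $a$ and in $-q$:
\[
\sfD Z^j\le\Big(2|\Hess\varphi|-\frac{|\Hess\varphi|^2}q+2\kappa\Big)Z^j
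-\frac{2\nu}q\Big(|\Hess\psi|^2-\frac{\nabla a\cdot\nabla q}q+\frac{a|\nabla q|^2}{q^2}\Big).
\]
The last bracket is nonnegative because $|\nabla a|\le2\sqrt a\,|\Hess\psi|$. Since $2y-y^2/q\le q$ for every real $y$, we arrive at
\begin{equation}\label{eq:Zj}
\sfD Z^j\le(q+2\kappa)Z^j .
\end{equation}
The coefficients in \eqref{eq:Zj} do not depend on $j$. Consider the smoothed maximum
\[
Z:=\frac1\lambda\log\Big(e^{\lambda/c}+\sum_{j=1}^Ne^{\lambda Z^j}\Big),\qquad\lambda:=\frac ct\log(N+1).
\]
It is a convex function of $(Z^1,\dots,Z^N)$, whose partial derivatives are nonnegative with sum at most $1$. As $Z^j_0\le1/c$, we obtain from \eqref{eq:chain}
\begin{equation}\label{eq:Z}
Z\ge\max\{1/c,Z^1,\dots,Z^N\},\qquad Z_0\le\frac{1+t}c,\qquad\sfD Z\le(\Delta\varphi+c+C)Z .
\end{equation}

\emph{Step 3: integration.} Let $B=B_R(x_0)$ and $M:=e^\kappa L+1$. Choose a smooth nonincreasing function $\theta$, equal to $1$ on $(-\infty,R+M]$ and to $0$ on $[R+M+1,\infty)$, and put
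\[
\zeta_s:=\theta\big(\sfd(\cdot,x_0)+Ms\big),\qquad\omega_s:=\sfH_{\nu(t-s)}\zeta_s .
\]
Then $\zeta_s=1$ on $B$, $\int\omega_s=\int\zeta_s\le C$ and $\int\zeta_0\le\int\zeta_s+Ct$. By \eqref{eq:BE},
\[
\int|\nabla\omega_s|\le C,\qquad L|\nabla\omega_s|\le-\sfH_{\nu(t-s)}\partial_s\zeta_s .
\]
For $0<s<t$ we test \eqref{eq:Z} with $\omega_s$ and integrate $\omega Z\Delta\varphi$ by parts:
\begin{align*}
\frac{\rm d}{{\rm d}s}\int\omega Z
&=\int Z\,\sfH_{\nu(t-s)}\partial_s\zeta+\nu\int\nabla\omega\cdot\nabla Z+\int\omega\,\partial_sZ\\
&\le\int Z\big(\sfH_{\nu(t-s)}\partial_s\zeta-\nabla\omega\cdot\nabla\varphi\big)+(c+C)\int\omega Z\ \le\ (c+C)\int\omega Z .
\end{align*}
Since $ct=\sqrt t$, it follows that
\begin{equation}\label{eq:intZ}
\int\omega_s(cZ_s-1)\le e^{(c+C)t}(1+t)\int\zeta_0-\int\zeta_s\le C\sqrt t .
\end{equation}
Moreover $|\int\omega_s\Delta\varphi_s|\le L\int|\nabla\omega_s|\le C$. Together with $q\ge c$, this gives
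\begin{equation}\label{eq:intq}
\int\omega_s\Big(\frac{q_s}c-1\Big)\le C\sqrt t,\qquad\int\omega_s|\Delta\varphi_s|\le C .
\end{equation}
Now $|\nabla\psi^j|\le\sqrt{qZ}\le\frac12(cZ+q/c)$, and the last quantity is at least $1$. So \eqref{eq:intZ} and \eqref{eq:intq} imply $\int\omega_sE_s\le C\sqrt t$. Finally, for $g:=\varphi_s-f$, \eqref{eq:basic} and \eqref{eq:intq} yield
\[
\int\omega_s|\nabla g|^2=-\int g\,(\omega_s\Delta g+\nabla\omega_s\cdot\nabla g)\le Ct ,
\]
whence $\int\omega_s|\nabla g|\le C\sqrt t$. As $\zeta_s\ge\mathbf 1_B$ and the heat flow is self-adjoint, \eqref{eq:grad} follows.
\end{proof}

\subsection{Distance between curves with a common origin}

For $f\in\Test$ and a Lipschitz curve $\gamma$ having a velocity at almost every time, let
\[
\ell^f_t(\gamma):=\int_0^t|\gamma'_r-\nabla f(\gamma_r)|\dd r .
\]

\begin{theorem}[Stability estimate]\label{thm:stab}
For every $f\in\Test$, every ball $B$ and every $S>0$ there is a constant $C$ with the following property. Let $\Pi$ be a probability measure on pairs $(\gamma,\eta)$ of $S$-Lipschitz curves $[0,1]\to B$ with $\gamma_0=\eta_0$, and suppose that the laws of $\gamma_r$ and $\eta_r$ are at most $S\mm$ for all $r$. Then
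\begin{equation}\label{eq:stab}
\int\Big(\sfd(\gamma_t,\eta_t)-\ell^f_t(\gamma)-\ell^f_t(\eta)\Big)^+\dd\Pi\le Ct^{3/2}\qquad\forall t\in(0,1].
\end{equation}
\end{theorem}

\begin{proof}
Fix $t$ and $N$. We claim that for any disjoint Borel sets of pairs $A_1,\dots,A_N$,
\begin{equation}\label{eq:claim}
\limsup_{\nu\downarrow0}\sum_{j=1}^N\Big|\int_{A_j}\big(\psi^j(\gamma_t)-\psi^j_t(\gamma_0)\big)\dd\Pi\Big|\le\sum_{j=1}^N\int_{A_j}\ell^f_t(\gamma)\dd\Pi+Ct^{3/2},
\end{equation}
with $C$ independent of $N$ and of the sets. By symmetry the same then holds for $\eta$. Since $\psi^j_t(\gamma_0)=\psi^j_t(\eta_0)$, subtraction gives
\[
\sum_j\int_{A_j}\big(\psi^j(\gamma_t)-\psi^j(\eta_t)-\ell^f_t(\gamma)-\ell^f_t(\eta)\big)\dd\Pi\le2Ct^{3/2}.
\]
Choose as $A_j$ the set where the maximum of the $N$ integrands is positive and is first attained at $j$. Letting $N\to\infty$ we obtain \eqref{eq:stab}, by \eqref{eq:sup} and monotone convergence.

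To prove \eqref{eq:claim}, let $\rho^j_r$ and $w^j_r$ be the densities of the images of $\mathbf 1_{A_j}\Pi$ and of $|\gamma'_r-\nabla f(\gamma_r)|\mathbf 1_{A_j}\Pi$ under $(\gamma,\eta)\mapsto\gamma_r$. Then
\begin{equation}\label{eq:sumrho}
\sum_j\rho^j_r\le S\mathbf 1_B,\qquad\sum_jw^j_r\le C\mathbf 1_B,
\end{equation}
and $r\mapsto\rho^j_r$ is weakly continuous in $L^2$. By the definition of velocity, for $u\in\cD$ and $r_1<r_2$,
\[
\Big|\int u(\rho^j_{r_2}-\rho^j_{r_1})-\int_{r_1}^{r_2}\!\!\int\rho^j_r\,\nabla u\cdot\nabla f\dd\mm\dd r\Big|\le\int_{r_1}^{r_2}\!\!\int w^j_r|\nabla u|\dd\mm\dd r .
\]
This extends to all $u\in W^{1,2}$ by density. Consider now $u^j_r:=\sfH_{\nu r}\psi^j_{t-r}$, which is continuous in $W^{1,2}$ and $C^1$ in $L^2$ on $[0,t]$. Summing the last inequality over partitions with vanishing mesh, we get
\begin{equation}\label{eq:transport}
\Big|\int u^j_t\rho^j_t-\int u^j_0\rho^j_0\Big|\le\int_0^t\bigg(\int w^j_r|\nabla u^j_r|+\Big|\int\rho^j_r\big(\partial_ru^j_r+\nabla u^j_r\cdot\nabla f\big)\Big|\bigg)\dd r .
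\end{equation}
Here $u^j_0=\psi^j_t$, and $u^j_t\to\psi^j$ in $L^2$ as $\nu\downarrow0$. So it suffices to estimate the sum over $j$ of the right hand sides. By \eqref{eq:HJ} the Laplacians cancel in $\partial_ru^j_r$, and with $s=t-r$ we have $\partial_ru^j_r+\nabla u^j_r\cdot\nabla f=Q^j_r+R^j_r$, where
\[
Q^j_r:=\sfH_{\nu r}\big(\nabla(f-\varphi_s)\cdot\nabla\psi^j_s\big),\qquad
R^j_r:=\nabla f\cdot\nabla\sfH_{\nu r}\psi^j_s-\sfH_{\nu r}(\nabla f\cdot\nabla\psi^j_s).
\]
Let $B'$ be a larger ball concentric with $B$, and put $U_r:=\sfH_{\nu r}(E_s+|\nabla(\varphi_s-f)|)$. Theorem~\ref{thm:grad}, \eqref{eq:BE} and \eqref{eq:basic} give, for all $j\le N$,
\begin{equation}\label{eq:U}
\int_{B'}U_r\le C\sqrt t,\qquad|\nabla u^j_r|\le e^{\kappa\nu}(1+U_r),\qquad|Q^j_r|\le CU_r,\qquad|R^j_r|\le C(1+U_r).
\end{equation}
In view of \eqref{eq:sumrho}, the terms containing $w^j$ and $Q^j$ contribute in total at most
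\[
e^{\kappa\nu}\sum_j\int_{A_j}\ell^f_t(\gamma)\dd\Pi+Ct^{3/2}.
\]

It remains to treat the commutators $R^j_r$, which are of the kind considered in \cite{AT}. Fix $r$ and choose nonnegative Lipschitz functions $\tilde\rho^j$, supported in $B'$ and independent of $\nu$, with
\[
\sum_j\tilde\rho^j\le S,\qquad\sum_j\|\rho^j_r-\tilde\rho^j\|_1\le\sqrt t .
\]
They are obtained by approximating $(\rho^1_r,\dots,\rho^N_r)$ in $L^1$ and composing with the nearest point projection onto $\{z\in[0,\infty)^N:\sum z_j\le S\}$. By \eqref{eq:U},
\[
\sum_j\Big|\int(\rho^j_r-\tilde\rho^j)R^j_r\Big|\le C\sqrt t+2SC\int_{B'}U_r\le C\sqrt t .
\]
On the other hand, writing $\dive(\rho\nabla f)=\nabla\rho\cdot\nabla f+\rho\Delta f$, we have
\[
\int\tilde\rho^jR^j_r=\int\psi^j_s\Big(\dive\big((\sfH_{\nu r}\tilde\rho^j)\nabla f\big)-\sfH_{\nu r}\dive(\tilde\rho^j\nabla f)\Big).
\]
As $\nu\downarrow0$, both terms in the bracket converge in $L^1$ to $\dive(\tilde\rho^j\nabla f)$, while $\psi^j_s$ stays bounded by \eqref{eq:basic}. Hence $\limsup_{\nu\downarrow0}\sum_j|\int\rho^j_rR^j_r|\le C\sqrt t$ for every $r$. These sums are uniformly bounded by \eqref{eq:sumrho} and \eqref{eq:U}, so Fatou's lemma allows us to integrate in $r\in(0,t)$. This proves \eqref{eq:claim}.
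\end{proof}

\subsection{Derivative of the distance between two curves}

\begin{theorem}[Velocities compute distances]\label{thm:diff}
There is a Borel set $\cG_0$ of pairs $(\gamma,\tau)$, with $\gamma:[0,1]\to X$ Lipschitz and having a velocity at $\tau\in(0,1)$, such that:
\begin{itemize}
\item[(a)] $(\ppi\otimes\Leb)(\cG_0)=1$ for every test plan $\ppi$ concentrated on Lipschitz curves;
\item[(b)] formula \eqref{eq:intro} holds for all $(\gamma,\tau),(\eta,\sigma)\in\cG_0$ with $\gamma_\tau=\eta_\sigma$ and all $a,b\in\R$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cG_0$ consist of the pairs for which the velocity exists and
\begin{equation}\label{eq:G0}
\limsup_{s\downarrow0}\frac{\sfd(\gamma_{\tau+as},F^f_s(\gamma_\tau))}s\le|a\gamma'_\tau-\nabla f(\gamma_\tau)|\qquad\forall a\in\Q,\ f\in\cD .
\end{equation}
This is a countable family of Borel conditions.

(a) By a countable decomposition we may assume that $\ppi$ is concentrated on equi-Lipschitz curves contained in a ball. Extend the curves to $\R$ by constants, and fix $a$, $f$ and $\tau$. Theorem~\ref{thm:stab} applies to the law under $\ppi$ of the pair of curves $r\mapsto\gamma_{\tau+ar}$ and $r\mapsto F^f_r(\gamma_\tau)$, and $\ell^f_s$ vanishes on the second one. Thus
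\[
e_s(\gamma,\tau):=\frac1s\Big(\sfd(\gamma_{\tau+as},F^f_s(\gamma_\tau))-\int_0^s|a\gamma'_{\tau+ar}-\nabla f(\gamma_{\tau+ar})|\dd r\Big)^+
\]
satisfies $\int e_s(\gamma,\tau)\dd\ppi\le C\sqrt s$. Along $s_n=n^{-3}$ these bounds are summable, so $e_{s_n}\to0$ $\ppi\otimes\Leb$-a.e. By Lebesgue's differentiation theorem, applied to $r\mapsto|a\gamma'_r-\nabla f(\gamma_r)|$, inequality \eqref{eq:G0} holds a.e.\ along the sequence $(s_n)$. Both curves are Lipschitz and $s_{n+1}/s_n\to1$, so it holds a.e.\ as stated.

(b) Let $x=\gamma_\tau=\eta_\sigma$. Since the curves are Lipschitz, we may assume $a,b\in\Q$. The triangle inequality through $F^f_s(x)$ gives
\[
\limsup_{s\downarrow0}\frac{\sfd(\gamma_{\tau+as},\eta_{\sigma+bs})}s\le\inf_{f\in\cD}\Big(|a\gamma'_\tau-\nabla f(x)|+|b\eta'_\sigma-\nabla f(x)|\Big)=|a\gamma'_\tau-b\eta'_\sigma|,
\]
because the vectors $\nabla f(x)$ are dense in $T_x$. Conversely, by \eqref{eq:lipa}, each $f\in\cD$ satisfies
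\[
\nabla f(x)\cdot(a\gamma'_\tau-b\eta'_\sigma)=\lim_{s\downarrow0}\frac{f(\gamma_{\tau+as})-f(\eta_{\sigma+bs})}s\le|\nabla f(x)|\,\liminf_{s\downarrow0}\frac{\sfd(\gamma_{\tau+as},\eta_{\sigma+bs})}s .
\]
Density gives the opposite inequality.
\end{proof}

\section{Riemannian Ricci bounds: metric characterizations}\label{sec:main}

We can now state and prove the main result.

\begin{theorem}[Six equivalent conditions]\label{thm:main}
For a metric measure space $(X,\sfd,\mm)$ and $K\in\R$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is $CD(K,\infty)$ and the $W_2$-gradient flow of the entropy is additive.
\item[(ii)] $X$ is $CD(K,\infty)$ and $\Ch$ is a quadratic form.
\item[(iii)] $X$ is a length space and an ${\rm EVI}_K$ gradient flow of the entropy starts from every $\mu\in\mathscr P_2(X)$.
\item[(iv)] $X$ is $CD(K,\infty)$ and, for some full set $\cG$, the cone $\Tan_x(\cG)$ is isometric to a Hilbert space for $\mm$-a.e.\ $x$.
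\item[(v)] $X$ is $CD(K,\infty)$ and, for some full set $\cG$, any two crossing elements of $\cG$ form Alexandrov angles with $\angle^++\angle^-=\pi$.
\item[(vi)] $X$ is $CD(K,\infty)$ and, for some full set $\cG$, any two crossing elements $(\gamma,\tau)$, $(\eta,\sigma)$ of $\cG$ satisfy, for all $a,b>0$,
\begin{equation}\label{eq:par}
\liminf_{s\downarrow0}\frac{\sfd^2(\gamma_{\tau+as},\eta_{\sigma+bs})+\sfd^2(\gamma_{\tau+as},\eta_{\sigma-bs})}{s^2}\le2a^2|\dot\gamma|^2+2b^2|\dot\eta|^2 .
\end{equation}
\end{itemize}
In this case $\cG$ can be chosen so that, for every full set $\cG'\subset\cG$ and $\mm$-a.e.\ $x$, the velocity induces an isometry of $\Tan_x(\cG')$ onto $T_x$.
\end{theorem}

The last statement shows that the tangent cone is canonical: discarding further negligible families changes it only on an $\mm$-negligible set of points.

\begin{proof}
The equivalence of (i), (ii) and (iii) is \cite[Theorem~5.1]{AGS}, as extended in \cite[Theorem~6.1]{AGMR}.

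\smallskip
\noindent$(ii)\Rightarrow(iv)$ \emph{and the last statement.} Let $\cG:=\cG_0\cap(\Geo(X)\times(0,1))$, which is full by Theorem~\ref{thm:diff}, and let $\cG'\subset\cG$ be full. By \eqref{eq:intro}, for $x\in X_0$ the map sending the germ $s\mapsto\gamma_{\tau+as}$ to $a\gamma'_\tau$ extends to an isometry of $\Tan_x(\cG')$ onto a closed cone $C_x\subset T_x$. In particular $|\gamma'_\tau|=|\dot\gamma|$.

Fix $f\in\cD$ and a rational $\eps\in(0,1)$. Consider the points $x\in X_0$ with $\nabla f(x)\ne0$ for which no $(\gamma,\tau)\in\cG'$ satisfies
\[
\gamma_\tau=x,\qquad\nabla f(x)\cdot\gamma'_\tau>(1-\eps)|\nabla f(x)|\,|\gamma'_\tau| .
\]
They form a coanalytic, hence $\mm$-measurable, set. By Lemma~\ref{le:steep} it contains no Borel set of positive measure, so it is negligible. Outside the union of these countably many negligible sets, the closed cone $C_x$ contains $\nabla f(x)$ for all $f\in\cD$. Hence $C_x=T_x$.

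\smallskip
\noindent$(ii)\Rightarrow(v)$. Take two crossing elements of the same set $\cG$, and let $v,w\in T_x$ be the velocities of $\hat\gamma,\hat\eta$ at $0$. We show that the quotients in \eqref{eq:angle} converge to $\pm v\cdot w$. It suffices to consider sequences $s,t\downarrow0$ along which $s/t$ has a limit in $[0,\infty]$. If the limit is positive and finite, the assertion follows from \eqref{eq:intro}. Suppose that $s/t\to0$, and put
\[
p^\pm:=\frac{\sfd(\hat\gamma_s,\hat\eta_{\pm t})-t}s .
\]
For fixed $R>0$ we eventually have $t\ge Rs$, so $p^\pm\le s^{-1}\sfd(\hat\gamma_s,\hat\eta_{\pm Rs})-R$. By \eqref{eq:intro}, $\limsup p^\pm\le|v\mp Rw|-R$, and letting $R\to\infty$ gives $\limsup p^\pm\le\mp v\cdot w$. On the other hand $p^++p^-\ge0$, because $\sfd(\hat\eta_{-t},\hat\eta_t)=2t$. Hence $p^\pm\to\mp v\cdot w$, and the quotients in \eqref{eq:angle} equal $-p^\pm+O(s/t)$. The case $t/s\to0$ follows by exchanging the two geodesics, and reversing $\hat\eta$ for the angle $\angle^-$.

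\smallskip
\noindent$(v)\Rightarrow(vi)$. The quotient in \eqref{eq:par} converges to the right hand side, as $\cos\angle^++\cos\angle^-=0$.

\smallskip
\noindent$(iv)\Rightarrow(vi)$. Remove from $\cG$ the pairs such that $\gamma_\tau$ lies in a negligible Borel set containing the exceptional points. The resulting set is still full. In $\Tan_x(\cG)$, the constant germ is a midpoint of the two germs $s\mapsto\eta_{\sigma\pm bs}$. So \eqref{eq:par} follows from the parallelogram identity.

\smallskip
\noindent$(vi)\Rightarrow(ii)$. It suffices to prove that
\[
|\nabla(f+g)|^2+|\nabla(f-g)|^2\ge2|\nabla f|^2+2|\nabla g|^2\qquad\mm\text{-a.e.}
\]
for all $f,g\in W^{1,2}$, since the reverse inequality then follows on replacing $f,g$ by $f+g,f-g$. Equality holds a.e.\ where $|\nabla f|$ or $|\nabla g|$ vanishes. So, if the inequality fails, there are $\eps\in(0,1/2)$ and a Borel set $A$ of positive measure on which $\eps\le|\nabla f|,|\nabla g|\le1/\eps$ and
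\begin{equation}\label{eq:absurd}
|\nabla(f+g)|^2+|\nabla(f-g)|^2<(2-4\eps)\big(|\nabla f|^2+|\nabla g|^2\big).
\end{equation}
By Lemma~\ref{le:steep} there are a geodesic test plan $\ppi$ and a nonzero measure $\alpha\le\ppi\otimes\Leb$, concentrated on pairs $(\gamma,\tau)\in\cG$ with $\gamma_\tau\in A$ and $(f\circ\gamma)'(\tau)>(1-\eps)|\nabla f|(\gamma_\tau)|\dot\gamma|$. Restricting $\ppi$, we may assume that its speeds lie in a compact subset of $(0,\infty)$. The image of $\alpha$ under $(\gamma,\tau)\mapsto\gamma_\tau$ is $\rho\mm$, with $\rho$ bounded. Repeating the construction for $g$ and the set $A\cap\{\rho>0\}$, we get $\tilde\ppi$, $\tilde\alpha$ and $\tilde\rho$. After multiplying $\alpha$ and $\tilde\alpha$ by densities not exceeding $1$, both have the same image $\mu:=\min\{\rho,\tilde\rho\}\mm\ne0$. Gluing them along $\mu$, we obtain a coupling $\Sigma$ of $\alpha$ and $\tilde\alpha$ concentrated on crossing pairs.

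Write $x=\gamma_\tau=\eta_\sigma$, and choose $a=|\nabla f|(x)/|\dot\gamma|$ and $b=|\nabla g|(x)/|\dot\eta|$. If $u,w$ are Lipschitz, then by Young's inequality and \eqref{eq:par} we have $\Sigma$-a.e.
\begin{align*}
&a\big((u+w)\circ\gamma\big)'(\tau)+b\big((u-w)\circ\eta\big)'(\sigma)\\
&\qquad=\lim_{s\downarrow0}\frac{u(\gamma_{\tau+as})-u(\eta_{\sigma-bs})+w(\gamma_{\tau+as})-w(\eta_{\sigma+bs})}s\\
&\qquad\le\tfrac12\big(\lip_a^2u+\lip_a^2w\big)(x)+|\nabla f|^2(x)+|\nabla g|^2(x).
\end{align*}
We integrate with respect to $\Sigma$, taking for $u,w$ the approximations $u_n,w_n$ of $f+g$, $f-g$ given by \eqref{eq:density}. In $L^2(\ppi\otimes\Leb)$ the functions $u_n\circ\gamma$ converge to $(f+g)\circ\gamma$ and their time derivatives are bounded. So the derivatives converge weakly to $((f+g)\circ\gamma)'$. The same holds for $w_n$ and for $\tilde\ppi$. The integral of the left hand side therefore tends to
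\[
\int\big(2a(f\circ\gamma)'(\tau)+2b(g\circ\eta)'(\sigma)\big)\dd\Sigma\ge2(1-\eps)\int\big(|\nabla f|^2+|\nabla g|^2\big)\dd\mu .
\]
We conclude that
\[
(1-2\eps)\int\big(|\nabla f|^2+|\nabla g|^2\big)\dd\mu\le\frac12\int\big(|\nabla(f+g)|^2+|\nabla(f-g)|^2\big)\dd\mu,
\]
which contradicts \eqref{eq:absurd}.
\end{proof}

\begin{remark}[Blow-ups]
Since \eqref{eq:intro} is a full limit, for $\mm$-a.e.\ $x$ the Hilbert space $T_x$ embeds isometrically in every ultralimit of the rescaled spaces $(X,\sfd/s_n,x)$, $s_n\downarrow0$. The next section shows that the embedding need not be onto.
\end{remark}

\section{Riemannian Ricci bounds: exceptional geodesics}\label{sec:example}

Here we show that in condition (iv) one cannot take $\cG=\Geo(X)\times(0,1)$.

\begin{theorem}[Non-Hilbertian cones at almost every point]\label{thm:example}
For every $K\in\R$ there is an $RCD(K,\infty)$ space $(X,\sfd,\mm)$, with $\mm\in\mathscr P_2(X)$ of full support, such that for $\mm$-a.e.\ $z$ there are unit speed geodesics $\gamma,\eta:[-1,1]\to X$ with $\gamma_0=\eta_0=z$ and
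\begin{equation}\label{eq:bad}
\limsup_{t\downarrow0}\frac{\sfd^2(\gamma_t,\eta_t)+\sfd^2(\gamma_t,\eta_{-t})}{t^2}>4 .
\end{equation}
In particular, at $\mm$-a.e.\ point the cone of all geodesics does not embed isometrically in a Hilbert space, and neither does some blow-up.
\end{theorem}

The last assertion follows from \eqref{eq:bad} and the parallelogram identity. The space is a limit of weighted manifolds, obtained by adding one variable at a time. Call $(M,g,\mu)$ \emph{admissible} if $(M,g)$ is a complete connected Riemannian manifold carrying a smooth function with positive definite Hessian, and $\mu=e^{-V}{\rm vol}_g$ is a probability measure with $V$ smooth and $\Ric+\Hess V\ge Kg$. We write $\mathcal N_\sigma$ for the centered Gaussian measure on $\R$ with variance $\sigma^2$.

\begin{lemma}[Adding a variable]\label{le:ext}
Let $(M,g,\mu)$ be admissible, and let $u:M\times\R\to(0,1]$ be smooth, with $1-u$ compactly supported in $M\times(0,\infty)$. Put $g':=g+u^2{\rm d}s^2$. For every $\delta>0$ there are $\sigma\in(0,\delta)$ and $\mu'\le(1+\delta)\,\mu\otimes\mathcal N_\sigma$ such that $(M\times\R,g',\mu')$ is admissible.
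\end{lemma}

\begin{proof}
The metric $g'$ is complete because $\inf u>0$. Let $P$ be the support of $1-u$, and take $c>0$ with $P\subset\{s\ge2c\}$. Let $W$ be a function on $M$ with $\Hess W>0$, and set
\[
w:=e^{\lambda W},\qquad b:=s+\eps w .
\]
For a vector $\xi=Y+\alpha u^{-1}\partial_s$, with $Y$ tangent to $M$, the Hessians in the metric $g'$ are
\[
\Hess'w(\xi,\xi)=\Hess w(Y,Y)+\alpha^2\frac{\nabla w\cdot\nabla u}u,\qquad
\Hess's(\xi,\xi)=-2\alpha\frac{Yu}{u^2}-\alpha^2\frac{\partial_su}{u^3}.
\]
If ${\rm d}b(\xi)=0$, then $\alpha=-\eps u\,Yw$. So on $P$, for fixed $\lambda$,
\[
\Hess'b(\xi,\xi)=\eps\lambda w\Big(\Hess W(Y,Y)+\lambda(YW)^2+2(YW)(Y\log u)\Big)+O(\eps^2)|Y|^2 .
\]
The bracket is at least $\Hess W(Y,Y)-\lambda^{-1}(Y\log u)^2$. We fix $\lambda$ so large that this form is positive definite on $P$. Then, for every small $\eps>0$, $\Hess'b$ is positive definite on $\ker{\rm d}b$ over $P$. By compactness there is $k=k(\eps)>0$ with $\Hess'b+k\,{\rm d}b^2>0$ on $P$.

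Choose a smooth convex function $\beta$, vanishing on $(-\infty,c]$, with $\beta'(r)=e^{kr}$ for $r\ge2c$. Then $\beta\circ b$ has positive definite Hessian on $P$. Outside $P$ the metric is locally a product, so $b$ and $\beta\circ b$ have nonnegative Hessian there. Take $\sigma$ with $\sigma^{-2}\ge K$. For $A$ sufficiently large, the function $W+s^2+A\,\beta\circ b$ has positive definite Hessian everywhere, and
\[
V':=V+\frac{s^2}{2\sigma^2}+A\,\beta\circ b\qquad\text{satisfies}\qquad\Ric'+\Hess'V'\ge Kg' .
\]
Indeed, both inequalities hold outside $P$ for any $A\ge0$, and on the compact set $P$ the term containing $A$ dominates.

Let $\mu'$ be the normalization of $e^{-V'}{\rm vol}_{g'}$. Its density with respect to $\mu\otimes\mathcal N_\sigma$ is proportional to $ue^{-A\beta\circ b}$, which is at most $1$ and equals $1$ on $\{b\le c\}$. Choosing first $\eps$ and then $\sigma$ small, we make the $\mu\otimes\mathcal N_\sigma$-measure of this set at least $(1+\delta)^{-1}$. This gives the bound on $\mu'$, whatever the value of $A$.
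\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{The distance.} Put $r_k:=10^{-k}$ and $p_k:=2^{-k}$. Enumerate by $n=1,2,\dots$ the pairs of integers $(k,i)$ with $k\ge1$ and $|i|r_k\le k$. If $n$ corresponds to $(k,i)$, set $\eps_n:=p_kr_k/2$ and choose a smooth $v_n:\R\to[2p_k,1]$ with
\[
v_n=1\ \text{ outside }I_n:=\big(ir_k,(i+3)r_k\big),\qquad v_n=2p_k\ \text{ on }[(i+1)r_k,(i+2)r_k].
\]
Choose $\chi_n\in C_c^\infty(\R^n\times(0,\infty);[0,1])$ equal to $1$ on $\{|y|\le n,\ y_n\ge\eps_n\}$, where $y=(y_0,\dots,y_n)$. Define metrics on $\R^{n+1}$ by
\[
g_0:={\rm d}y_0^2,\qquad g_n:=g_{n-1}+u_n^2\,{\rm d}y_n^2,\qquad u_n(y):=1-\chi_n(y)\big(1-v_n(y_0)\big),
\]
and let $\sfd_n$ be the associated distances. Note that $v_n(y_0)\le u_n(y)\le1$. The projection $(\R^{n+1},\sfd_n)\to(\R^n,\sfd_{n-1})$ is $1$-Lipschitz, and hence $y\mapsto(y,0)$ is an isometric embedding. With $P_n$ the projection of $\ell^2$ onto the coordinates $0,\dots,n$, the formula
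\[
\sfd(y,z):=\sup_n\sfd_n(P_ny,P_nz)\le|y-z|
\]
defines a distance on $\ell^2$ which extends every $\sfd_n$. We let $X$ be the completion of $(\ell^2,\sfd)$.

\smallskip
\emph{The measure.} Start from a Gaussian measure $\mm_0$ on $\R$ with small variance. Lemma~\ref{le:ext} produces inductively admissible triples $(\R^{n+1},g_n,\mm_n)$ in which $\mm_n$ is as close as we like to $\mm_{n-1}$ in $\mathscr P_2(\ell^2)$. Fix points $y^n\in\R^{n+1}$ such that each finitely supported rational sequence occurs infinitely often, and let $\alpha_n:=\mm_n(\{|y-y^n|<1/n\})>0$. We make the choices so that $\mm_n$ converges in $\mathscr P_2(\ell^2)$ to a measure $\mm$ with
\[
W_2(\mm,\mm_n)<\min\big\{\sqrt{\alpha_n}/n,\ 2^{-n}\eps_{n+1}\big\}\qquad\forall n\ge1 .
\]
By the first bound $\mm(\{|y-y^n|<2/n\})>0$, so $\mm$ has full support in $\ell^2$, and therefore in $X$. By the second one $\int z_{n+1}^2\dd\mm\le4^{-n}\eps_{n+1}^2$. Thus $\mm$-a.e.\ $z$ belongs to $\ell^2$ and satisfies
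\begin{equation}\label{eq:typical}
|z_n|\le\eps_n\qquad\text{for all large }n .
\end{equation}
The weighted manifolds $(\R^{n+1},\sfd_n,\mm_n)$ are $RCD(K,\infty)$, they are isometrically embedded in $X$, and $\mm_n\to\mm$ in $\mathscr P_2(X)$. Since the $RCD(K,\infty)$ condition is stable under this convergence \cite[Section~6.3]{AGS}, $(X,\sfd,\mm)$ is $RCD(K,\infty)$.

\smallskip
\emph{The geodesics.} Fix $z\in\ell^2$ satisfying \eqref{eq:typical}. The coordinate $y_0$ is $1$-Lipschitz for $\sfd$, so $\eta_t:=z+(t,0,0,\dots)$ is a unit speed geodesic.

Let $k_0$ be large. For $k\ge k_0$, let $n_k$ correspond to the pair $(k,i)$ with $r_k\le ir_k-z_0<2r_k$. The intervals $I_{n_k}\subset(z_0+r_k,z_0+5r_k)$ are pairwise disjoint. Set
\[
\theta:=\sum_{k\ge k_0}p_k^2,\qquad\Theta(x):=\sum_{k\ge k_0}\frac{p_k^2}{v_{n_k}^2(x)}\le\frac14+\theta\le\frac12,
\]
and define on $\ell^2$
\[
S(y):=\int_{z_0}^{y_0}\sqrt{1-\Theta}\dd x+\sum_{k\ge k_0}p_k(y_{n_k}-z_{n_k}).
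\]
By the Cauchy--Schwarz inequality and $v_n\le u_n$, a tangent vector $\xi$ at $y\in\R^{n+1}$ satisfies
\[
\Big|\sqrt{1-\Theta(y_0)}\,\xi_0+\sum_{n_k\le n}p_k\xi_{n_k}\Big|^2\le\xi_0^2+\sum_{n_k\le n}v_{n_k}^2(y_0)\,\xi_{n_k}^2\le g_n(\xi,\xi).
\]
Integrating along curves and letting $n\to\infty$, we see that $S$ is $1$-Lipschitz for $\sfd$.

For $|x-z_0|\le1$, define $c(x)$ by
\[
c_0(x):=x,\qquad c_{n_k}(x):=z_{n_k}+\int_{z_0}^x\frac{p_k}{v_{n_k}^2\sqrt{1-\Theta}}\dd x',\qquad c_n(x):=z_n\ \text{ for all other }n .
\]
We have $|c_{n_k}-z_{n_k}|\le\sqrt2\,(p_k+r_k/p_k)$, which is summable. So $c$ is a continuous curve in $\ell^2$, bounded independently of $k_0$. If $k_0$ is large and $x\in I_{n_k}$, then $|c(x)|\le n_k$ and, by \eqref{eq:typical}, $c_{n_k}(x)\ge-\eps_{n_k}+p_kr_k=\eps_{n_k}$. Hence $u_{n_k}=v_{n_k}$ along the whole curve. The squared $g_n$-speed of $P_nc$ is then at most $1+\Theta/(1-\Theta)=(1-\Theta)^{-1}$, whereas
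\[
(S\circ c)'=\sqrt{1-\Theta}+\frac\Theta{\sqrt{1-\Theta}}=(1-\Theta)^{-1/2}.
\]
It follows that $\sfd(c(x),c(x'))=|S(c(x))-S(c(x'))|$. We can thus reparameterize a part of $c$ as a unit speed geodesic $\gamma:[-1,1]\to X$ with $\gamma_0=z$ and $S(\gamma_t)=t$.

Since $\Theta=\theta$ on $(-\infty,z_0]$, for $t\in(0,1]$ we have
\[
\sfd(\gamma_t,\eta_{-t})\ge S(\gamma_t)-S(\eta_{-t})=\big(1+\sqrt{1-\theta}\,\big)t .
\]
Let $t_k:=S(c(z_0+5r_k))$, so that $t_k\to0$. As $\Theta\ge1/4$ on a subinterval of $(z_0,z_0+5r_k)$ of length $r_k$, we have $t_k\ge(4+2/\sqrt3)r_k$. Comparing the coordinates $y_0$ gives
\[
\sfd(\gamma_{t_k},\eta_{t_k})\ge t_k-5r_k\ge t_k/40 .
\]
If $k_0$ is so large that $(1+\sqrt{1-\theta})^2+40^{-2}>4$, we obtain \eqref{eq:bad}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015).

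\bibitem{AGS13} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013).

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem{AGS15} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015).

\bibitem{AT} L.~Ambrosio, D.~Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014).

\bibitem{CN} T.~H.~Colding, A.~Naber, \emph{Lower Ricci curvature, branching and the bilipschitz structure of uniform Reifenberg spaces}, Adv. Math. 249 (2013).

\bibitem{DGPS} S.~Di Marino, N.~Gigli, E.~Pasqualetto, E.~Soultanis, \emph{Infinitesimal Hilbertianity of locally ${\rm CAT}(\kappa)$-spaces}, arXiv:1812.02086.

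\bibitem{Gi} N.~Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{GMR} N.~Gigli, A.~Mondino, T.~Rajala, \emph{Euclidean spaces as weak tangents of infinitesimally Hilbertian metric measure spaces with Ricci curvature bounded below}, J. Reine Angew. Math. 705 (2015).

\bibitem{GP} N.~Gigli, E.~Pasqualetto, \emph{Equivalence of two different notions of tangent bundle on rectifiable metric measure spaces}, arXiv:1611.09645.

\bibitem{GTT} N.~Gigli, L.~Tamanini, D.~Trevisan, \emph{Viscosity solutions of Hamilton--Jacobi equation in $RCD(K,\infty)$ spaces and applications to large deviations}, arXiv:2203.11701.

\bibitem{HL} B.-X.~Han, D.-Y.~Liu, \emph{On the geometry of Wasserstein barycenter II: Riemannian rigidity, essential non-branching, and Finsler models}, arXiv:2609.19564.

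\bibitem{HM} B.-X.~Han, A.~Mondino, \emph{Angles between curves in metric measure spaces}, Anal. Geom. Metr. Spaces 5 (2017).

\bibitem{Ho} S.~Honda, \emph{A weakly second-order differential structure on rectifiable metric measure spaces}, Geom. Topol. 18 (2014).

\bibitem{Li} S.~Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations 28 (2007).

\bibitem{LV} J.~Lott, C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009).

\bibitem{LPR} D.~Lu\v ci\'c, E.~Pasqualetto, T.~Rajala, \emph{Non-Hilbertian tangents to Hilbertian spaces}, arXiv:2111.06777.

\bibitem{MN} A.~Mondino, A.~Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).

\bibitem{NPS} F.~Nobili, E.~Pasqualetto, T.~Schultz, \emph{On master test plans for the space of $BV$ functions}, arXiv:2109.04980.

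\bibitem{NZPS} J.~N\'u\~nez-Zimbr\'on, E.~Pasqualetto, E.~Soultanis, \emph{Spaces with Riemannian curvature bounds are universally infinitesimally Hilbertian}, arXiv:2508.05483.

\bibitem{Ra} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012).

\bibitem{Sa} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem{St} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006).

\end{thebibliography}
\end{document}
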